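\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\col}{\mathrm{Col}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\p}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
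\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}

\title{Dense Ideals for All Pairs of Regular Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a huge cardinal we construct a model in which, for all regular $\mu<\nu$, some normal ideal on $\p_{\mu^+}(\nu)$ has quotient algebra $\B(\col(\mu,\nu))$. The case $\nu=\mu^+$ is the main theorem of Eskew and Hayut. A further forcing gives a model in which every uncountable regular cardinal carries a normal centered ideal. These ideals are dense except at successors of singular cardinals, where density is impossible.
\end{abstract}

\section{Introduction}

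A cardinal $\kappa$ is supercompact when for every $\nu\geq\kappa$ there is a normal ideal on $\p_\kappa(\nu)$ with trivial quotient algebra. (For us, normal ideals on $\p_\kappa(\nu)$ are proper, fine and $\kappa$-complete.) If $\kappa=\mu^+$, then the quotient of any normal ideal on $\p_\kappa(\nu)$ collapses $\nu$ to $\mu$. So the nearest that $\mu^+$ can come to supercompactness is to have quotients that do nothing else. For regular cardinals $\mu<\nu$, let $\D(\mu,\nu)$ be the statement that there is a normal ideal $I$ on $Z=\p_{\mu^+}(\nu)$ with
\[\p(Z)/I\cong\B(\col(\mu,\nu)).\]
Under $\GCH$ such an ideal is \emph{$\nu$-dense}, meaning that its quotient has a dense subset of size $\nu$. When $\nu=\mu^+$, it is just a normal ideal on $\mu^+$.

The strongest earlier results concern either a single $\mu$ or the diagonal $\nu=\mu^+$. Woodin obtained $\D(\omega,\omega_1)$ from an almost-huge cardinal (see \cite{F10}). Eskew \cite{E16} obtained, for one fixed regular $\mu$, normal $\nu$-dense ideals on $\p_{\mu^+}(\nu)$ for all regular $\nu>\mu$. Mohammadpour and Sargsyan \cite{MS} recently reduced the hypothesis for the case $\mu=\omega$ to less than a Woodin limit of Woodin cardinals. Eskew and Hayut \cite{EH} solved the problem of adjacent cardinals: from a huge cardinal, they obtained $\D(\mu,\mu^+)$ for all regular $\mu$. We obtain all pairs at once from the same hypothesis (Theorem~\ref{main}).

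\begin{theorem*}[Main Theorem]
If $\ZFC$ is consistent with a huge cardinal, then it is consistent that $\GCH$ holds and that $\D(\mu,\nu)$ holds for all regular cardinals $\mu<\nu$.
\end{theorem*}

This conclusion is strictly stronger than that of \cite{EH}. It refutes $\square_\rho$ for every uncountable $\rho$, whereas the diagonal statement is consistent with $\square_{\aleph_\omega}$ (Subsection~\ref{sec:refl}). It also gives the largest possible pattern of dense ideals at successor cardinals (Subsection~\ref{sec:opt}).

\begin{corollary*}[Main Corollary]
Relative to a huge cardinal, the following is consistent. For all uncountable regular $\kappa\leq\nu$, there is a normal $\nu$-dense ideal on $\p_\kappa(\nu)$ if and only if $\kappa$ is not the successor of a singular cardinal.
\end{corollary*}

The ``only if'' part is a theorem of $\ZFC$. Successors of singular cardinals can still carry saturated ideals, and Foreman \cite{F83} built a model with saturated ideals on all uncountable regular cardinals. Our second result (Theorem~\ref{second}) combines this with density wherever density is possible. An ideal is \emph{$\kappa$-centered} if the nonzero part of its quotient is a union of $\kappa$ sets with the finite intersection property. This implies $\kappa^+$-saturation.

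\begin{theorem*}
Relative to a huge cardinal, it is consistent with $\GCH$ that every uncountable regular $\kappa$ carries a normal $\kappa$-centered ideal, which is $\kappa$-dense unless $\kappa$ is the successor of a singular cardinal.
\end{theorem*}

The two theorems hold in different models, and we do not know whether they can be combined. In the second we claim only density, not the exact form of the quotients.

The plan of the proof of the Main Theorem comes from Woodin's argument and from \cite{E16,EH}. One uses a collapse so universal that a generic for its image under an almost-huge embedding can be assembled from the next collapse. The shape of our conditions is taken from Shioya's collapse, as presented in \cite[Section 3]{EH}. The insight that one must control small inverse limits is due to Eskew and Hayut, and Lemmas~\ref{universal}, \ref{strategic}, \ref{master} and \ref{image} have counterparts in their paper. We replace their collapse and their uniformization forcing by a single poset, which also works for $\mu=\omega$. It adds a sequence of generics, subject to a requirement that depends only on the models they generate. This requirement survives both a change of ground model and a change of $\mu$. No forcing lemma of \cite{EH} is assumed.

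Section~\ref{sec:prelim} develops the splitting property on which the construction rests. Section~\ref{sec:tower} defines the collapse, and Section~\ref{sec:master} provides its master conditions. The Main Theorem is proved in Section~\ref{sec:main} and the second theorem in Section~\ref{sec:sing}. Sections~\ref{sec:app} and \ref{sec:q} contain applications and questions. For background we refer to \cite{Jech,Kan,C10,F10}.

\section{Preliminaries}\label{sec:prelim}

We take $\col(\mu,\theta)$ to be the tree $\theta^{<\mu}$, and we identify a generic filter with a surjection from $\mu$ onto $\theta$. We write $\bbP\simeq\bbQ$ when the Boolean completions $\B(\bbP)$ and $\B(\bbQ)$ are isomorphic. A poset is $\mu$-closed if descending sequences of length less than $\mu$ have lower bounds. Products have full support unless we say otherwise. For regular $\mu$, let $\K_\mu$ be the class of regular $\theta>\mu$ such that $\sigma^{<\mu}<\theta$ for all $\sigma<\theta$.

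\begin{fact}[McAloon; see \cite{C10}]\label{mcaloon}
Let $\mu$ be regular and $\theta=\theta^{<\mu}\geq\mu$. Suppose an atomless complete Boolean algebra has a $\mu$-closed dense subset, has a dense subset of size at most $\theta$, and forces $|\theta|=\mu$. Then it is isomorphic to $\B(\col(\mu,\theta))$.
\end{fact}

Consider the game in which two players build a descending sequence in a poset, with Player I moving first in every round, including limit rounds. The poset is \emph{strongly $\mu$-strategically closed} if Player II can ensure that the play lasts $\mu$ rounds. By playing coordinatewise, one sees that this property is preserved by iterations whose limits are direct or inverse, and inverse at points of cofinality less than $\mu$. The next lemma is known; compare \cite[Section 2]{E25}.

\begin{lemma}\label{absorb}
If $\bbQ$ is strongly $\mu$-strategically closed, $\theta>\mu$, and $|\bbQ|\leq\theta=\theta^{<\mu}$, then $\bbQ\times\col(\mu,\theta)\simeq\col(\mu,\theta)$.
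\end{lemma}
\begin{proof}
Let $\bbF$ be the tree of partial plays that follow a winning strategy and end with a move of Player II. It is $\mu$-closed, and the last move gives a projection to $\bbQ$. If $G\subseteq\bbQ$ is generic, then $\bbF/G$ is $\mu$-closed. Indeed, the union of a short chain is a play in $V$ with a lower bound in $G$, so by density $G$ contains II's response to some lower bound. Applying Fact~\ref{mcaloon} in $V[G]$ and then in $V$, we get $\bbQ\times\col(\mu,\theta)\simeq\bbF\times\col(\mu,\theta)\simeq\col(\mu,\theta)$.
\end{proof}

We use the standard fact \cite{F10} that a normal $\nu^+$-saturated ideal on $\p_\kappa(\nu)$ has well-founded generic ultrapowers, closed under $\nu$-sequences from the extension. Our ideals come from the following observation.

\begin{lemma}\label{ideal}
Let $Z=\p_\kappa(\nu)$, let $|\bbQ|\leq|\nu|$, and let $A_p\subseteq Z$ for $p\in\bbQ$. Suppose $\bbQ$ forces that there is a fine ultrafilter $F$ on $\p(Z)^V$, normal and $\kappa$-complete for sequences from $V$, such that $A_p\in F\leftrightarrow p\in\dot G$ for all $p$. Then some normal ideal on $Z$ has quotient $\B(\bbQ)$.
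\end{lemma}
\begin{proof}
The map $A\mapsto\|A\in\dot F\|$ is a homomorphism whose kernel is a normal ideal. Each nonzero element of $\B(\bbQ)$ has the form $\bigvee_{i<\nu}p_i$, and this is the image of the diagonal union of the sets $A_{p_i}$.
\end{proof}

\subsection{Split chains}

For the rest of this section $\mu$ is regular and uncountable.

\begin{definition}
A \emph{chain} is a system $\la\bbA_i:i\in a\ra$ of complete Boolean algebras, indexed by a set of fewer than $\mu$ ordinals, with commuting complete homomorphisms $\bbA_k\to\bbA_i$ for $k<i$. It \emph{splits} if for some $\mu$-closed posets $\bbQ_i$ it is isomorphic to $\la\B(\prod_{k\leq i}\bbQ_k):i\in a\ra$ with the natural embeddings.
\end{definition}

In a split chain we treat the maps as inclusions. Let $\bbA_{<i}$ be the complete subalgebra of $\bbA_i$ generated by the earlier algebras. It corresponds to $\B(\prod_{k<i}\bbQ_k)$, since a condition is the meet of its coordinates. A \emph{complement at $i$} is a $\mu$-closed poset $\bbQ$ together with an isomorphism $\bbA_i\cong\B(\bbA_{<i}\times\bbQ)$ over $\bbA_{<i}$. The next lemma says that complements can be chosen independently of one another.

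\begin{lemma}[Exchange]\label{exchange}
Suppose $\la\bbA_i:i\in a\ra$ splits and $\bbQ_i$ is any complement at $i$, for each $i\in a$. Then for each $i$, the map $q\mapsto\bigwedge_{k\leq i}q(k)$ is a dense embedding of $\prod_{k\leq i}\bbQ_k$ into $\bbA_i$.
\end{lemma}
\begin{proof}
Let $\la\bbR_i:i\in a\ra$ witness splitting. Let $\mathbb I$ be the full-support iteration along $a$ whose $i$th iterand is the completion of $\bbR_i$, as computed after the earlier iterands.

Suppose we are given $\mu$-closed posets $\bbS_i\in V$ and names for dense embeddings of $\bbS_i$ into the $i$th iterand. By the maximum principle, the full-support iteration $\mathbb J$ of the $\check\bbS_i$ embeds densely into $\mathbb I$. Moreover $\prod_i\bbS_i$ is dense in $\mathbb J$. To see this, let $p_0\in\mathbb J$. As $\mathbb J$ is $\mu$-closed, we can choose $p_{n+1}\leq p_n$ such that for every $i$, $p_{n+1}\rest i$ decides $p_n(i)$, say as $s^n_i$. Let $s_i$ be a lower bound of $\la s^n_i:n<\omega\ra$. By induction on the coordinates, $\la s_i:i\in a\ra$ is below every $p_n$. The same argument applies to initial segments of $\mathbb I$.

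Taking $\bbS_i=\bbR_i$ identifies the completions of $\mathbb I\rest i$ and $\mathbb I\rest(i+1)$ with $\bbA_{<i}$ and $\bbA_i$. A complement at $i$ then gives a name for a dense embedding of $\bbQ_i$ into the $i$th iterand. Now take $\bbS_i=\bbQ_i$.
\end{proof}

\begin{corollary}\label{chains}\leavevmode
\begin{enumerate}
\item Subchains of split chains split.
\item Suppose a chain splits and $\bbA_i\cong\B(\col(\mu,\theta_i))$, where the $\theta_i\in\K_\mu$ are strictly increasing. Then $\col(\mu,\theta_i)$ is a complement at $i$.
\item Suppose a chain is indexed by $a\cup\{t\}$, where $t$ is above $a$, and $b\subseteq a$ is cofinal. If the subchain on $b\cup\{t\}$ and all the subchains on $a\cap(i+1)$, $i\in a$, split, then the chain splits.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), group the factors. For (2), induction and Lemma~\ref{exchange} show that $\bbA_{<i}$ has a dense subset of size less than $\theta_i$. So it forces that Fact~\ref{mcaloon} applies to the quotient of $\bbA_i$.

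For (3), choose a complement $\bbQ_k$ at each $k\in a$. For $i\in b$, let $\bbQ'_i$ be the product of those $\bbQ_k$ with $\min(b\setminus k)=i$. By Lemma~\ref{exchange} for $a\cap(i+1)$, this is a complement at $i$ in the subchain on $b\cup\{t\}$. Choose a complement $\bbQ_t$ at $t$ in that subchain. By Lemma~\ref{exchange} again, $\prod_{i\in b}\bbQ_i'\times\bbQ_t=\prod_{k\in a\cup\{t\}}\bbQ_k$ is dense in $\bbA_t$.
\end{proof}

\subsection{Locally split sequences}

Let $W$ be a generic extension of $V$ with no new ${<}\mu$-sequences of ordinals. In $W$, ``almost all $X$'' means club many $X\prec H_\chi$ with $|X|<\mu$ and $X\cap\mu\in\mu$, for a large $\chi$. Such $X$ may be assumed to contain any given parameters.

Let $\la(\bbB_\alpha,G_\alpha):\alpha<\delta\ra\in W$, where $G_\alpha$ is $V$-generic for the complete Boolean algebra $\bbB_\alpha\in V$, and $G_\alpha\in V[G_\beta]$ for $\alpha<\beta$. Choose $\bbB_\beta$-names $\sigma_{\alpha\beta}$ for $G_\alpha$. For $\alpha\in X\cap\delta$, the set $G_\alpha\cap X$ lies in $V$, so its meet $m_\alpha$ belongs to $G_\alpha$. For almost all $X$, the algebras $\bbB_\alpha\rest m_\alpha$ for $\alpha\in X\cap\delta$, with the maps
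\[b\mapsto\|\check b\in\sigma_{\alpha\beta}\|\wedge m_\beta,\]
form a chain in $V$. This is because the Boolean values saying that the names denote generic filters, and that they compose correctly, belong to $X$ and to the generics. We call it the \emph{$X$-chain}. For the same reason, two choices of names give the same $X$-chain for almost all $X$.

\begin{definition}
The sequence $\la G_\alpha:\alpha<\delta\ra$ is \emph{locally split in $W$} if for almost all $X$, its $X$-chain splits in $V$.
\end{definition}

We apply this to generics for posets by passing to completions.

\begin{lemma}\label{local}\leavevmode
\begin{enumerate}
\item Local splitting passes to subsequences, and persists to extensions of $W$ with no new ${<}\mu$-sequences.
\item Local splitting depends only on the models $V[G_\alpha]$.
\item If $h$ is generic for the ${<}\mu$-support product of $\la\col(\mu,\theta_k):k<\delta\ra$, then $\la h\rest(\alpha+1):\alpha<\delta\ra$ is locally split in $V[h]$.
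\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first part is Corollary~\ref{chains}(1). For almost all $X$ in the extension, $X\cap H_\chi^W$ belongs to $W$ and to a given club of $W$, and it determines the same chain as $X$.

(2) If $V[G_\alpha]=V[G'_\alpha]$, then some isomorphism $\bbB_\alpha\rest b\cong\bbB'_\alpha\rest b'$ in $V$, with $b\in G_\alpha$, carries one generic to the other. If $X$ contains a sequence of such isomorphisms, they carry each $m_\alpha$ to $m'_\alpha$. So the two $X$-chains are isomorphic for almost all $X$.

(3) Here $m_\alpha$ is the condition with support $X\cap(\alpha+1)$ and values $h_k\rest(X\cap\mu)$. Cut the product into blocks at the points of $X\cap\delta$.
\end{proof}

\section{The tower collapse}\label{sec:tower}

In this section $\mu$ is regular, possibly $\omega$. If $\mu=\omega$, all requirements of local splitting are to be ignored.

\begin{definition}
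A \emph{$\mu$-tower over $V$} is a sequence $u=\la x_\alpha:\alpha<\delta\ra$ in a generic extension such that for each $\alpha<\delta$:
\begin{enumerate}
\item $x_\alpha$ is $\col(\mu,\theta_\alpha)$-generic over $V$, where $\theta_\alpha\in\K_\mu^V$ is greater than $\theta_\beta$ for all $\beta<\alpha$;
\item $u\rest\alpha\in V[x_\alpha]$;
\item $u\rest(\alpha+1)$ is locally split in $V[x_\alpha]$.
\end{enumerate}
\end{definition}

By Corollary~\ref{chains}(1) and (2), or by Fact~\ref{mcaloon} if $\mu=\omega$, the model $V[x_\beta]$ is a $\col(\mu,\theta_\beta)$-extension of $V[x_\alpha]$ whenever $\alpha<\beta$.

\begin{remark}\label{club}
Clause (3) for $\la x_\alpha:\alpha\leq\delta\ra$ has a concrete form. In $V[x_\delta]$ we have $|\delta|\leq\mu$. Fix there a continuous increasing sequence $\la a_\xi:\xi<\mu\ra$ of sets of size less than $\mu$ with union $\delta+1$, and names $\sigma_{\alpha\beta}$ with $\sigma_{\alpha\beta}^{x_\beta}=x_\alpha$. For almost all $X$, writing $\xi=X\cap\mu$, we have $X\cap(\delta+1)=a_\xi$ and $m_\alpha=x_\alpha\rest\xi$. So clause (3) says that there is a club $C\subseteq\mu$ such that for $\xi\in C$, the algebras
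\[\B(\col(\mu,\theta_\alpha))\rest(x_\alpha\rest\xi),\qquad\alpha\in a_\xi,\]
with the maps given by the $\sigma_{\alpha\beta}$, form a split chain in $V$.
\end{remark}

\begin{lemma}\label{top}
Let $u$ be a $\mu$-tower. Let $x$ be $\col(\mu,\theta)$-generic, where $\theta\in\K_\mu$ is greater than all the $\theta_\alpha$, and suppose $u\in V[x]$. If in $V[x]$ there is a cofinal subsequence $u'$ of $u$ such that $u'\cat x$ is locally split, then $u\cat x$ is a $\mu$-tower. In particular, this holds if $u$ has a last entry $x_\delta$ and $V[x]$ is a $\col(\mu,\theta)$-extension of $V[x_\delta]$.
\end{lemma}
\begin{proof}
Work in $V[x]$. By Lemma~\ref{local}(1) and diagonal intersection, almost all $X$ have the property that the $X$-chain of $u\rest(\alpha+1)$ splits for every index $\alpha\in X$. Also, the indices of $u'$ in $X$ are cofinal among the indices of $u$ in $X$. Apply Corollary~\ref{chains}(3). The last assertion follows from Lemma~\ref{local}(2) and (3).
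\end{proof}

\begin{lemma}[Change of ground]\label{ground}
Suppose $\nu=\nu^{<\mu}>\mu$, $y$ is $\col(\mu,\nu)$-generic over $V$, and $\la z_\alpha:\alpha<\gamma\ra$ is a $\mu$-tower over $V[y]$. Put $r_\alpha(\xi)=\nu\cdot z_\alpha(\xi)+y(\xi)$. Then $\la r_\alpha:\alpha<\gamma\ra$ is a $\mu$-tower over $V$, and $V[r_\alpha]=V[y][z_\alpha]$.
\end{lemma}
\begin{proof}
We have $\nu<\theta_\alpha\in\K_\mu^V$, and pairs of equal length are dense in $\col(\mu,\nu)\times\col(\mu,\theta_\alpha)$. So only clause (3) needs an argument. Fix $\delta<\gamma$ and work in $V[y][z_\delta]$. Take $a_\xi$, $\sigma_{\alpha\beta}\in V[y]$ and $C$ as in Remark~\ref{club}, and choose names $\dot\sigma_{\alpha\beta}\in V$ for the $\sigma_{\alpha\beta}$. Let $d_\xi\in V$ list $a_\xi$ and the objects $\theta_\alpha$, $z_\alpha\rest\xi$, $\dot\sigma_{\alpha\beta}$ with indices in $a_\xi$. The sequence $\la d_\xi:\xi<\mu\ra$ is continuous.

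Fix names in $V$ for this sequence and for $C$. For club many $\xi$, the condition $(y\rest\xi,z_\delta\rest\xi)$ forces the properties above, forces $\xi\in\dot C$, and decides $\dot d_\xi$. It therefore forces that $d_\xi$ describes a split chain of $V[\dot y]$. This is a statement about $V[\dot y]$, so $y\rest\xi$ alone forces it. By Corollary~\ref{chains}(2) and Lemma~\ref{exchange}, $y\rest\xi$ forces that the posets $\col(\mu,\theta_\alpha)$, $\alpha\in a_\xi$, witness the splitting. These posets and their products belong to $V$.

For almost all $X$, with $\xi=X\cap\mu$, the $X$-chain of $\la y\times z_\alpha:\alpha\leq\delta\ra$ over $V$ is the iteration of the cone below $y\rest\xi$ with the chain just described. Hence it splits, and Lemma~\ref{local}(2) applies.
\end{proof}

Let $\kappa>\mu$ be inaccessible. Call a $\mu$-tower \emph{short} if it has successor length and all its $\theta_\alpha$ are below $\kappa$.

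\begin{definition}
$\bbT(\mu,\kappa)$ consists of the tuples $s=(\delta,\theta,p,\tau)\in V_\kappa$ such that $p\in\col(\mu,\theta)$ forces that $\tau$ is a $\mu$-tower over $V$ of length $\delta+1$ whose last entry is the generic function. A tower $u$ of length greater than $\delta$ \emph{satisfies} $s$ if $\theta_\delta=\theta$, $p\subseteq x_\delta$ and $u\rest(\delta+1)=\tau^{x_\delta}$. We put $(\delta',\theta',p',\tau')\leq s$ if $p'$ forces that $\tau'$ satisfies $s$. We add a maximum element, which every tower satisfies.
\end{definition}

If $u$ satisfies $s'$ and $s'\leq s$, then $u$ satisfies $s$. So this is a preorder. By Remark~\ref{club} and Corollary~\ref{chains}(2), it depends only on $V_\kappa$. Every condition is satisfied by a short tower in some generic extension, and by Lemma~\ref{top} that tower can be lengthened.

\begin{lemma}\label{common}
If a short tower $u$ satisfies every member of a set $S\in V$ of conditions, then it satisfies a lower bound of $S$.
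\end{lemma}
\begin{proof}
Let $x$ be the last entry of $u$. Take a name $\tau\in V_\kappa$ with $\tau^x=u$, and some $p\subseteq x$ forcing that $\tau$ is such a tower.
\end{proof}

If $U$ is a tower of length $\kappa$ with all $\theta_\alpha<\kappa$, it follows that the set $G_U$ of conditions satisfied by $U$ is a filter. We recover $U$ from it, since $x_\delta=\bigcup\{p:(\delta,\theta,p,\tau)\in G_U\}$. We call $U$ \emph{generic} when $G_U$ is. We call $U$ \emph{exhaustive} in a model $W\ni U$ if every ${<}\kappa$-sequence of ordinals in $W$ lies in some $V[x_\alpha]$. In that case $W$ has no new ${<}\mu$-sequences and satisfies $\kappa=\mu^+=2^\mu$.

\begin{lemma}[Universality]\label{universal}
Let $R=\la r_i:i<\kappa\ra$ be a $\mu$-tower that is exhaustive in $W$. Let $\bbU(R)\in W$ be the set of short towers whose last entry is one of the $r_i$, ordered by end-extension. Then $\bbU(R)$ is $\kappa$-closed in $W$. For every dense $D\subseteq\bbT(\mu,\kappa)$ in $V$, the towers satisfying a member of $D$ are dense in $\bbU(R)$.
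\end{lemma}
\begin{proof}
Let $\theta_i$ be the range of $r_i$. Consider a strictly descending sequence in $\bbU(R)$ of limit length less than $\kappa$, with union $u$. Choose $i$ such that the sequence lies in $V[r_i]$ and $\theta_i$ exceeds the ranges of all entries of $u$. The last entries of the members of the sequence form a cofinal subsequence $u'$ of $u$, and $u'\cat r_i$ is a subsequence of $R\rest(i+1)$. By Lemma~\ref{top}, $u\cat r_i$ is a lower bound.

Now let $u\in\bbU(R)$ have last entry $r_i$ at index $\delta$, and let it satisfy $(\delta,\theta_i,p,\tau)$. Consider the following statement about a tower $v$.
\begin{quote}
For some $\theta'<\kappa$, $\col(\mu,\theta')$ forces that $v$ has a short end-extension that satisfies a member of $D$, and whose last entry has range $\theta'$ and generates the whole extension over $V$.
\end{quote}
We claim that $p$ forces this of $\tau$. Given $p'\leq p$, take $t\in D$ below $(\delta,\theta_i,p',\tau)$, and a short tower of length greater than $\delta+1$ that satisfies $t$. Let $x$ be its entry at $\delta$, and let $x'$ be its last entry, with range $\theta'$. Then $p'\subseteq x$, and $V[x']$ is a $\col(\mu,\theta')$-extension of $V[x]$. By homogeneity the statement holds of $\tau^x$ in $V[x]$. This proves the claim.

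So the statement holds of $u$ in $V[r_i]$, with some witness $\theta'$. Take $k>i$ with $\theta_k>\theta'$. Then $V[r_k]$ is an extension of $V[r_i]$ by $\col(\mu,\theta')\times\col(\mu,\theta_k)$. The first factor provides an end-extension $u'$ of $u$ as in the statement, and $u'\cat r_k\in\bbU(R)$ by Lemma~\ref{top}.
\end{proof}

\begin{corollary}\label{generic}
Every generic $G\subseteq\bbT(\mu,\kappa)$ is $G_U$ for a tower $U$ that is exhaustive in $V[G]$.
\end{corollary}
\begin{proof}
It suffices to find such a generic filter containing a given $s=(\delta,\theta,p,\tau)$. Let $h$ be generic for the ${<}\mu$-support product of $\col(\mu,\theta')$ for $\theta'\in\K_\mu\cap[\theta,\kappa)$, with first coordinate $r_0\supseteq p$. Using isomorphisms from Fact~\ref{mcaloon} fixed in $V$, convert the longer initial segments $h\rest(i+1)$ into generic functions $r_i$. They form a tower $R$ by Lemma~\ref{local}, and it is exhaustive in $V[h]$ by the $\kappa$-chain condition. Force with $\bbU(R)$ below $\tau^{r_0}$, and let $U$ be the union of the generic filter. By Lemma~\ref{universal}, $G_U$ is $V$-generic and $U$ is exhaustive in $V[h][U]$, hence in $V[G_U]$.
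\end{proof}

\section{Master conditions}\label{sec:master}

Let $\bbT=\bbT(\mu,\kappa)$, and assume for now that $\mu>\omega$. To find lower bounds in $\bbT$, we equip a descending sequence with a product representation.

\begin{definition}
A \emph{frame} of length $\eta<\mu$ is a sequence $f=\la(s_i,q_i,\varphi_i):i<\eta\ra\in V$ with the following properties, where $s_i=(\delta_i,\theta_i,p_i,\tau_i)\in\bbT$ and $\bbQ_i=\prod_{k\leq i}\col(\mu,\theta_k)$.
\begin{enumerate}
\item The $s_i$ are descending and the $\delta_i$ are strictly increasing.
\item $q_i\in\bbQ_i$, and $\varphi_i$ is an isomorphism from $\B(\bbQ_i)\rest q_i$ onto $\B(\col(\mu,\theta_i))\rest p_i$. Thus a $\bbQ_i$-generic $h$ containing $q_i$ determines a tower $u_i(h)=\tau_i^{\varphi_i(h)}$.
\item If $k<i$, then $q_i\rest(k+1)\leq q_k$, and $q_i$ forces that $u_i(\dot h)$ end-extends $u_k(\dot h\rest(k+1))$.
\end{enumerate}
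\end{definition}

Let $\bbQ^f=\prod_{k<\eta}\col(\mu,\theta_k)$, and let $q^f\in\bbQ^f$ be the coordinatewise union of the $q_i$. A short tower $u$ \emph{follows} $f$ if it satisfies every $s_i$ and its last index exceeds every $\delta_i$. In that case the generics $\varphi_i^{-1}(x_{\delta_i})$ cohere, by (3). Let $h^f(u)=\la h_k:k<\eta\ra$ be their union. For $r\in\bbQ^f$, write $r\subseteq h^f(u)$ if $r(k)\subseteq h_k$ for all $k$.

\begin{lemma}\label{frames}
Let $f$ be a frame of length $\eta$, and let $r\leq q^f$.
\begin{enumerate}
\item In some generic extension there is a short tower $u$ that follows $f$ and has $r\subseteq h^f(u)$.
\item If $u$ is any such tower and $u$ satisfies $t\in\bbT$, then $f$ extends to a frame of length $\eta+1$ such that $u$ satisfies $s_\eta$, $s_\eta\leq t$, and $q_\eta\rest\eta\leq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $\theta\in\K_\mu\cap\kappa$ above all $\theta_i$. Let $h$ be generic for $\bbQ^f\times\col(\mu,\theta)$ below $r$, and let $x$ be $\col(\mu,\theta)$-generic with $V[x]=V[h]$. In the tower $\bigcup_{i<\eta}u_i(h\rest(i+1))$, the entries at the indices $\delta_i$ are cofinal and generate the models $V[h\rest(i+1)]$. By Lemmas~\ref{local} and \ref{top}, we can append $x$.

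(2) Let $x$ be the last entry of $u$, with index $\delta$ and range $\theta$, and let $u=\tau^x$. Put $h=h^f(u)$. By Lemma~\ref{local}, the sequence $\la h\rest(i+1):i<\eta\ra\cat x$ is locally split in $V[x]$. As names for its entries, use the restriction maps and the names $\varphi_i^{-1}(\tau(\delta_i))$. Choose $X$ for which the chain splits, with $\xi=X\cap\mu>\eta$ so large that $\la h_k\rest\xi:k<\eta\ra\leq r$ and that $s_\eta=(\delta,\theta,x\rest\xi,\tau)$ is a condition below $t$ and all the $s_i$.

For $i<\eta$, the $i$th algebra of this chain is $\B(\bbQ_i)\rest\la h_k\rest\xi:k\leq i\ra$. So the cone of $\col(\mu,\theta_i)$ below $h_i\rest\xi$ is a complement at $i$. By Corollary~\ref{chains}(2), $\col(\mu,\theta)$ is a complement at the top. Put $q_\eta=\la h_k\rest\xi:k<\eta\ra\cat\emptyset$. Lemma~\ref{exchange} gives an isomorphism $\varphi_\eta$ from $\B(\bbQ_\eta)\rest q_\eta$ onto the top algebra that commutes with the maps of the chain. Thus $q_\eta$ forces that the entry of $u_\eta(\dot h)$ at $\delta_i$ is $\varphi_i(\dot h\rest(i+1))$. Since $s_\eta\leq s_i$, clause (3) follows.
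\end{proof}

\begin{lemma}\label{strategic}
$\bbT(\mu,\kappa)$ is strongly $\mu$-strategically closed.
\end{lemma}
\begin{proof}
Player II plays the conditions $s_i$ of a frame. Given a move $t$ of Player I, she applies Lemma~\ref{frames}(2) to a sufficiently long short tower satisfying $t$. At limit rounds there is a lower bound by Lemmas~\ref{frames}(1) and \ref{common}.
\end{proof}

The next lemma also covers $\mu=\omega$.

\begin{lemma}\label{master}
$\bbT\times\col(\mu,\kappa)\simeq\col(\mu,\kappa)$. If $U\times g$ is generic for this product and $x$ is $\col(\mu,\kappa)$-generic with $V[x]=V[U][g]$, then $U\cat x$ is a $\mu$-tower.
\end{lemma}
\begin{proof}
The first assertion follows from Lemmas~\ref{absorb} and \ref{strategic}, or from Fact~\ref{mcaloon} if $\mu=\omega$. For the second we may assume $\mu>\omega$.

Let $\bbF$ be the tree of all frames. It has size $\kappa$ and is closed under unions of chains of length less than $\mu$. By Lemma~\ref{frames}, frames of successor length are dense, and taking the last $s_i$ is a projection to $\bbT$. The quotient $\bbF/G_U$ is $\mu$-closed in $V[U]$: the union of a short chain is a frame followed by an initial segment of $U$, and Lemma~\ref{frames}(2) applies. The quotient collapses $\kappa$, since the $\delta_i$ are generically unbounded in $\kappa$. So it is equivalent to $\col(\mu,\kappa)$.

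We may therefore write $V[U][g]=V[\Gamma]$, where $\Gamma=\la(s_i,q_i,\varphi_i):i<\mu\ra$ is a generic branch of $\bbF$ and the $s_i$ generate $G_U$. Put $h_k=\bigcup_iq_i(k)$. By Lemma~\ref{frames} and genericity, $h_k$ has length $\mu$, so $h\rest(i+1)=\varphi_i^{-1}(x_{\delta_i})$. By Lemmas~\ref{local}(2) and \ref{top}, it suffices to show that $\la h\rest(i+1):i<\mu\ra\cat\Gamma$ is locally split in $V[\Gamma]$.

For almost all $X$, putting $\xi=X\cap\mu$ and $f=\Gamma\rest\xi$, we have $q^f=\la h_k\rest\xi:k<\xi\ra$. The $X$-chain then consists of the algebras $\B(\bbQ_i)\rest(q^f\rest(i+1))$ for $i<\xi$, followed by $\B(\bbF)\rest f$. By Lemma~\ref{frames}, the map $f'\mapsto q^{f'}\rest\xi$ is a projection from $\bbF\rest f$ to $\bbQ^f\rest q^f$, and it induces the maps of the chain. It preserves unions of chains, so its quotient is $\mu$-closed. Since $|\bbQ^f|<\kappa$, Fact~\ref{mcaloon} shows that $\bbF\rest f\simeq(\bbQ^f\rest q^f)\times\col(\mu,\kappa)$ over $\bbQ^f\rest q^f$. So the chain splits.
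\end{proof}

Finally, we consider towers above the critical point of an embedding.

\begin{lemma}\label{image}
Work in a model $W$, with $\lambda$ regular. Suppose $j:V\to M$ is an elementary embedding between inner models and $M^{<\lambda}\subseteq M$. Suppose that in $V$, $\nu$ is regular and uncountable and $\gamma$ is inaccessible, with $\nu<\gamma\leq\lambda\leq j(\nu)$. Let $U=\la x_\alpha:\alpha<\gamma\ra\in W$ be $\bbT(\nu,\gamma)$-generic over $V$.
\begin{enumerate}
\item If $\gamma=\lambda=|j(\lambda)|$, then in $W$ there are elementary extensions $j_\alpha:V[x_\alpha]\to M[y_\alpha]$ of $j$, for $\alpha<\lambda$, with $j_\alpha\subseteq j_\beta$ whenever $\alpha<\beta$.
\item If $\gamma<\lambda$, then $j[G_U]$ has a lower bound in $j(\bbT(\nu,\gamma))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_{\alpha\beta}$ be the least name, in a well-order from $V$, with $\sigma_{\alpha\beta}^{x_\beta}=x_\alpha$. Since $j[\nu]\in M$, we have $\nu^*=\sup j[\nu]<j(\nu)$. Put
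\[m_\alpha=\bigcup_{\xi<\nu}j(x_\alpha\rest\xi),\qquad\bbA_\alpha=j(\B(\col(\nu,\theta_\alpha)))\rest m_\alpha.\]
We claim that for each $\delta<\gamma$, the system $\la\bbA_\alpha:\alpha\leq\delta\ra$, with the maps given by the names $j(\sigma_{\alpha\beta})$, is a split chain in $M$ with respect to $j(\nu)$. It belongs to $M$ by closure. Temporarily force an $M$-generic $y\supseteq m_\delta$, and lift $j$ to $V[x_\delta]\to M[y]$. Let $\la a_\xi:\xi<\nu\ra$ and $C$ be as in Remark~\ref{club}. Then $\nu^*\in j(C)$, $j[\delta+1]\subseteq j(a)_{\nu^*}$, and $j(x_\alpha)\rest\nu^*=m_\alpha$. So our system is a subchain of a split chain of $M$, proving the claim.

By Corollary~\ref{chains}(2), fix for each $\alpha$ an isomorphism in $M$ making $\bbQ_\alpha=j(\col(\nu,\theta_\alpha))$ a complement at $\alpha$. Any fewer than $\lambda$ of these choices form a sequence in $M$. By Lemma~\ref{exchange}, $\prod_{\alpha\leq\delta}\bbQ_\alpha$ is dense in $\bbA_\delta$, coherently in $\delta$. Thus coherent $M$-generic filters on these products yield $M$-generic functions $y_\alpha\supseteq m_\alpha$ with $j(\sigma_{\alpha\beta})^{y_\beta}=y_\alpha$. These give liftings $j_\alpha$ that extend one another.

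For (1), the bounded-support product of the $\bbQ_\alpha$ is $\lambda$-closed in $W$. We need to meet only $|j(\lambda)|=\lambda$ dense sets, so the filters can be built in $W$.

For (2), take $\theta\in\K_{j(\nu)}^M$ with $\sup j[\gamma]<\theta<j(\gamma)$. Let $h$ be generic over $W$ for $\prod_{\alpha<\gamma}\bbQ_\alpha\times\col(j(\nu),\theta)^M$. The towers $j_\alpha(U\rest(\alpha+1))$ end-extend one another. Their union lies in $M[h]$, because the sequence of $j$-images of names for the $U\rest(\alpha+1)$ lies in $M$. The $y_\alpha$ are cofinal in this union, and $M[y_\alpha]=M[h\rest(\alpha+1)]$. By Lemmas~\ref{local} and \ref{top}, we can append a last entry generating $M[h]$. The resulting short tower satisfies every member of $j[G_U]\in M$, so Lemma~\ref{common} applies.
\end{proof}

\section{Dense ideals for all pairs}\label{sec:main}

We say that $\kappa$ is \emph{almost-huge with target $\lambda$} if there is $j:V\to M$ with critical point $\kappa$, $j(\kappa)=\lambda$ and $M^{<\lambda}\subseteq M$. Then $\lambda$ is inaccessible, and $j$ can be chosen with $|j(\lambda)|=\lambda$; see \cite[Theorem 24.11]{Kan} and \cite[Section 2]{E16}. The property is preserved by forcing of size less than $\kappa$.

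\begin{theorem}\label{one}
Suppose $\kappa$ is almost-huge with target $\lambda$, $\mu<\kappa$ is regular, and $\kappa\leq\nu=\nu^{<\mu}<\lambda$. Let $\dot\bbR$ be a $\bbT(\mu,\kappa)$-name for a strongly $\kappa$-strategically closed poset of size at most $\nu$ that forces $\nu$ to be regular. Then $\bbT(\mu,\kappa)*\dot\bbR*\dot\bbT(\nu,\lambda)$ forces $\D(\mu,\nu)$.
\end{theorem}
\begin{proof}
Fix $j:V\to M$ as above. Let $U*H*U'$ be generic, with $U=\la x_\alpha:\alpha<\kappa\ra$ and $U'=\la x'_\alpha:\alpha<\lambda\ra$, and let $\theta_\alpha$ be the range of $x'_\alpha$. Put $V_1=V[U][H]$. Let $g=g_0\times g_1$ be generic over $V_1[U']$ for
\[\bbQ=\col(\mu,\kappa)\times\col(\mu,\nu)\simeq\col(\mu,\nu),\]
and put $W=V_1[U'][g]$. Then $W$ has the same ${<}\mu$-sequences of ordinals as $V$, and $\lambda=\mu^+$ in $W$. We verify the hypothesis of Lemma~\ref{ideal} over $V_1[U']$.

\medskip\noindent\emph{Step 1: a $\mu$-tower over $V$ that is exhaustive in $W$.}
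By Lemma~\ref{absorb} in $V[U]$, we have $\bbR\times\col(\mu,\nu)\simeq\col(\mu,\nu)$. Together with Lemma~\ref{master}, this lets us fix in $V$ an isomorphism witnessing
\[(\bbT(\mu,\kappa)*\dot\bbR)\times\bbQ\simeq\col(\mu,\nu).\]
Let $y$ be the resulting generic function, so that $V[y]=V_1[g]$.

For $\theta\in\K_\nu^{V_1}\cap\lambda$, the poset $\col(\nu,\theta)^{V_1}$ is $\mu$-closed in $V[y]$, has size $\theta$, and collapses $\theta$ to $\mu$. Fix in $V[y]$ isomorphisms witnessing $\col(\nu,\theta)^{V_1}\simeq\col(\mu,\theta)$ for all these $\theta$. They convert each $x'_\alpha$ into a $\col(\mu,\theta_\alpha)$-generic $z_\alpha$ over $V[y]$.

We claim that $\la z_\alpha:\alpha<\lambda\ra$ is a $\mu$-tower over $V[y]$. Clauses (1) and (2) are clear. For (3), let $\mu>\omega$ and $\delta<\lambda$. Take $\la a_\zeta:\zeta<\nu\ra$, names, and a club $C\subseteq\nu$ as in Remark~\ref{club} for the $\nu$-tower $U'\rest(\delta+1)$ over $V_1$. In $V[y][x'_\delta]$ we have $\cf(\nu)=\mu$. For almost all $X$ of size less than $\mu$ in this model, $\zeta=\sup(X\cap\nu)$ is in $C$, and $a=X\cap(\delta+1)$ is a subset of $a_\zeta$ lying in $V_1$. For $\alpha\in a$, the meet of the members of $X$ in the $\alpha$th generic filter is $x'_\alpha\rest\zeta$. The chain of the cones below $x'_\alpha\rest\zeta$, $\alpha\in a$, splits in $V_1$ with $\nu$-closed factors. In $V[y]$ these factors are $\mu$-closed, and their products are unchanged because $|a|<\mu$. So the $X$-chain of $U'\rest(\delta+1)$ over $V[y]$ splits. The claim follows by Lemma~\ref{local}(2).

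Lemma~\ref{ground} now gives a $\mu$-tower $R=\la r_\alpha:\alpha<\lambda\ra$ over $V$ with $V[r_\alpha]=V_1[x'_\alpha][g]$ and $r_0(\xi)=\nu\cdot z_0(\xi)+y(\xi)$. Every ${<}\lambda$-sequence of ordinals in $W$ has a $\bbQ$-name of size less than $\lambda$, and by Corollary~\ref{generic} this name lies in some $V_1[x'_\alpha]$. So $R$ is exhaustive in $W$.

\medskip\noindent\emph{Step 2: lifting through $U$.}
Let $x$ be $\col(\mu,\kappa)$-generic with $V[x]=V[U][g_0]$. Then $V[y]$ is a $\col(\mu,\nu)$-extension of $V[x]$, so $V[r_0]$ is a $\col(\mu,\theta_0)$-extension of $V[x]$. By Lemmas~\ref{master} and \ref{top}, $U\cat x\cat r_0\in\bbU(R)$.

We have $j(\bbT(\mu,\kappa))=\bbT(\mu,\lambda)$, and $M$ contains only $\lambda$ many dense subsets of this poset. By Lemma~\ref{universal}, we can build in $W$ an $M$-generic tower $\hat U$ that extends $U\cat x\cat r_0$ and has cofinally many of the $r_\alpha$ as entries. Since $j[G_U]=G_U\subseteq G_{\hat U}$, we can lift to $j:V[U]\to M[\hat U]$. Every ${<}\lambda$-sequence of ordinals in $W$ lies in some $V[r_\alpha]$, and hence in $M[r_\alpha]$, since it has a name of size less than $\lambda$. Thus $M[\hat U]$ is closed under ${<}\lambda$-sequences in $W$.

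\medskip\noindent\emph{Step 3: lifting through $H$.}
In $V[U]$, choose $\theta=\theta^{<\kappa}$ with $\nu<\theta<\lambda$, and let $\mathbb C=\col(\kappa,\theta)$. In $W$, the poset $\mathbb C$ is $\mu$-closed and has only $\mu$ dense subsets from $V_1$. So there is $h\in W$ that is $\mathbb C$-generic over $V_1$. By Lemma~\ref{absorb}, $\bbR\times\mathbb C\simeq\mathbb C$ in $V[U]$, so $H\times h$ corresponds to a generic function $b:\kappa\to\theta$. The sequence $\bigcup_{\xi<\kappa}j(b\rest\xi)$ belongs to $M[\hat U]$ and is a condition in $j(\mathbb C)$. Translating back, we obtain a condition in $j(\bbR)$ that forces $j[H]$ into the generic filter.

The poset $j(\bbR)$ is strongly $\lambda$-strategically closed in $M[\hat U]$, hence in $W$. It has at most $\lambda$ dense subsets in $M[\hat U]$. Build an $M[\hat U]$-generic $\hat H\in W$ below this condition, and lift to $j:V_1\to M[\hat U][\hat H]$. The target model is still closed under ${<}\lambda$-sequences in $W$.

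\medskip\noindent\emph{Step 4: the ultrafilter.}
Lemma~\ref{image}(1) gives coherent extensions $j_\alpha$ of $j$ to the models $V_1[x'_\alpha]$. Let $Z=\p_\kappa(\nu)$, which is the same in $V_1$ and $V_1[U']$. Every $\nu$-sequence of subsets of $Z$ in $V_1[U']$ lies in some $V_1[x'_\alpha]$. Hence
\[F=\{A\in\p(Z)^{V_1[U']}:j[\nu]\in j_\alpha(A)\text{ for all large }\alpha\}\]
is a fine ultrafilter, normal and $\kappa$-complete for sequences from $V_1[U']$.

It remains to read $g$ off $F$. For $p\in\bbQ$, let $D_p\in V$ be the set of conditions in $\col(\mu,\nu)$ that force $p\in g$ under the isomorphism of Step~1. For nonempty $z\in Z$ with $z\cap\kappa\in\kappa$, define $y_z:\mu\to z$ as follows: $y_z(\xi)$ is the $i$th element of $z$, where $i$ is the remainder of $x_{(z\cap\kappa)+1}(\xi)$ on division by $\ot(z)$. Let $A_p$ be the set of such $z$ for which $y_z$ has an initial segment in $D_p$. These sets are defined in $V_1$.

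For $z=j[\nu]$ we have $z\cap\lambda=\kappa$ and $\ot(z)=\nu$, and the entry of $\hat U$ at $\kappa+1$ is $r_0$. So the function associated with $j[\nu]$ is $j\circ y$. Therefore $A_p\in F$ if and only if $y$ has an initial segment in $D_p$, that is, if and only if $p\in g$.
\end{proof}

We use the following standard consequence of hugeness; see \cite[Section 6]{EH} and \cite[Section 2]{E16}.

\begin{fact}\label{huge}
If $\Theta$ is huge, then there is an unbounded $A\subseteq\Theta$ such that $\kappa$ is almost-huge with target $\lambda$ whenever $\kappa<\lambda$ are in $A$. Moreover, there is $i:V\to N$ with a critical point $\delta<\Theta$ such that $i(\delta)=\Theta$, $N^{<\Theta}\subseteq N$ and $i(A\cap\delta)=A$.
\end{fact}

\begin{theorem}\label{main}
If $\Theta$ is huge, then in some generic extension $\Theta$ is inaccessible and $V_\Theta$ satisfies the following: $\GCH$ holds, $\D(\mu,\nu)$ holds for all regular $\mu<\nu$, and some $\delta$ is $\delta^+$-supercompact.
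\end{theorem}
\begin{proof}
Take $A$, $i$ and $\delta$ from Fact~\ref{huge}. Let $\mu_0=\omega$, and let $\mu_{\alpha+1}$ be the least member of $A$ above $\mu_\alpha$. For limit $\beta$, let $\sigma_\beta=\sup_{\alpha<\beta}\mu_\alpha$, and let $\mu_\beta$ be the least regular cardinal $\geq\sigma_\beta$. Let $\la\bbP_\alpha:\alpha\leq\Theta\ra$ be the iteration that uses $\bbT(\mu_\alpha,\mu_{\alpha+1})$ at stage $\alpha$. We take a direct limit at $\beta$ when $\sigma_\beta$ is regular, and an inverse limit otherwise. Let $G$ be generic, with initial segments $G_\alpha$.

Since $\min A$ is supercompact in $V_\Theta$, Solovay's theorem \cite[Theorem 20.8]{Jech} gives $2^{\sigma_\beta}=\sigma_\beta^+$ when $\sigma_\beta$ is singular. So $\mu_\beta^{<\mu_\beta}=\mu_\beta$, and $\bbP_\beta$ has a dense subset of size at most $\mu_\beta$. By Lemma~\ref{strategic}, the iteration from stage $\alpha$ on is strongly $\mu_\alpha$-strategically closed in $V[G_\alpha]$.

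It follows by induction that $\mu_\beta$ is regular in $V[G_\beta]$. At successors this is Corollary~\ref{generic}. At limits, a smaller cofinality would be less than some $\mu_\alpha$ with $\alpha<\beta$. A witness would then lie in $V[G_\alpha]$, which is impossible by the size of $\bbP_\alpha$. Hence in $V[G]$, $\Theta$ is inaccessible and the infinite regular cardinals below it are exactly the $\mu_\alpha$. Stage $\alpha$ forces $\mu_\alpha^{<\mu_\alpha}=\mu_\alpha$, so $\GCH$ holds below $\Theta$.

Let $\alpha<\beta<\Theta$. Apply Theorem~\ref{one} in $V[G_\alpha]$ with $\mu=\mu_\alpha$, $\kappa=\mu_{\alpha+1}$, $\nu=\mu_\beta$ and $\lambda=\mu_{\beta+1}$, where $\bbR$ is a small dense subset of the iteration over $[\alpha+1,\beta)$. This shows that $\D(\mu_\alpha,\mu_\beta)$ holds in $V[G_{\beta+1}]$. The rest of the iteration adds no $\mu_\beta$-sequences, so the same ideal works in $V[G]$.

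Finally, $\mu_\delta=\delta$ and $i(\bbP_\delta)=\bbP_\Theta$, so $i$ lifts to $V[G_\delta]\to N[G]$. Since $\bbP_\Theta$ is $\Theta$-c.c., $N[G]$ is closed under ${<}\Theta$-sequences in $V[G]$. By Lemma~\ref{image}(2), we can lift $i$ to $V[G_{\delta+1}]$ by forcing over $V[G]$ with $i(\bbT(\delta,\mu_{\delta+1}))$ below a suitable condition. By Lemma~\ref{strategic} this adds no ${<}\Theta$-sequences, so we can repeat the argument and lift $i$ to $V[G_{\delta+2}]$. The ultrafilter on $\p_\delta(\mu_{\delta+1})$ derived from $i[\mu_{\delta+1}]$ has size less than $\Theta$, so it belongs to $V[G]$. It is a normal measure there, because $V[G]$ and $V[G_{\delta+2}]$ have the same $\mu_{\delta+1}$-sequences. Since $\mu_{\delta+1}=\delta^+$, we are done.
\end{proof}

\section{Successors of singular cardinals}\label{sec:sing}

In this section $V$ is the model of $\ZFC$ given by Theorem~\ref{main}, and $\delta$ is $\delta^+$-supercompact. We use Radin forcing with interleaved collapses. The method is standard \cite{C92,Git}, and Radin forcing is applied to saturated ideals in \cite{F83,E20b}. We give the proofs for the variant that we need.

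\subsection{The Radin forcing}

For inaccessible $\alpha$, let $\Phi_\alpha$ be the set of functions $h$ on the inaccessibles $\beta<\alpha$ with $h(\beta)\in\col(\beta^{+3},\alpha)$. We define nodes at $\alpha$ by recursion. Let $N_\alpha\subseteq V_\alpha$ be the set of nodes at smaller inaccessibles.

\begin{definition}
A \emph{node} at $\alpha$ is a triple $w=(\alpha,K,\la U_i:i<\rho\ra)$, where $\rho<\alpha^{++}$, $K\subseteq\Phi_\alpha$, and each $U_i$ is an ultrafilter on $N_\alpha$. Write $\alpha_w=\alpha$, $K_w=K$ and $F_w=\{A\subseteq N_\alpha:(\forall i<\rho)\,A\in U_i\}$. If $\rho=0$, we require $K=\Phi_\alpha$ and call $w$ \emph{trivial}. Otherwise we require the following.
\begin{enumerate}
\item[(N1)] Each $U_i$ contains $\{v:\alpha_v>\beta\}$ for all $\beta<\alpha$. If $A_x\in U_i$ for all $x\in V_\alpha$, then $\{v:(\forall x\in V_{\alpha_v})\,v\in A_x\}\in U_i$.
\item[(N2)] If $h_x\in K$ for all $x\in V_\alpha$, then there is $h\in K$ such that
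\[\{v:(\forall x\in V_{\alpha_v})\ h(\alpha_v)\supseteq h_x(\alpha_v)\}\in F_w.\]
\item[(N3)] If $D(\beta)\subseteq\col(\beta^{+3},\alpha)$ is dense open for each $\beta$, then there is $h\in K$ such that $\{v:h(\alpha_v)\in D(\alpha_v)\}\in F_w$.
\item[(N4)] For $i<\rho$ and $A\subseteq N_\alpha$, we have $A\in U_k$ for all $k<i$ if and only if $\{v:A\cap V_{\alpha_v}\in F_v\}\in U_i$. For $0<i<\rho$ and $h\in\Phi_\alpha$, we have $h\in K$ if and only if $\{v:h\rest\alpha_v\in K_v\}\in U_i$.
\end{enumerate}
\end{definition}

By $\GCH$ there are at most $\alpha^{++}$ nodes at $\alpha$. By (N4), $U_0$ concentrates on trivial nodes. Fix $j:V\to M$ with critical point $\delta$ and $M^{\delta^+}\subseteq M$.

\begin{lemma}\label{repeat}
There is a nontrivial node $w$ at $\delta$ such that $w\in j(A)$ for all $A\in F_w$.
\end{lemma}
\begin{proof}
Let $j_0:V\to M_0$ be the ultrapower by the normal measure on $\delta$ derived from $j$. In $V$, the poset $\col(\delta^{+3},j_0(\delta))^{M_0}$ is $\delta^+$-closed and has $\delta^+$ dense subsets from $M_0$. Build an $M_0$-generic filter for it, and let $K$ be the set of $h\in\Phi_\delta$ that represent its members.

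Let $w_0$ be the trivial node at $\delta$. For $i<\delta^{++}$, recursively put $U_i=\{A\subseteq N_\delta:w_i\in j(A)\}$, where $w_i=(\delta,K,\la U_k:k<i\ra)$ for $i>0$. By induction each $w_i$ is a node in $V$, and hence in $M$. Indeed, (N1) holds because $\alpha_{w_k}=\delta$. Clauses (N2) and (N3) hold because the filter is generic and $M_0^\delta\subseteq M_0$. Clause (N4) holds because $j(A)\cap V_\delta=A$ and $j(h)\rest\delta=h$. The filters $F_{w_i}$ decrease and $2^\delta=\delta^+$, so $F_{w_\rho}=F_{w_{\rho+1}}$ for some $0<\rho<\delta^{++}$. Take $w=w_\rho$.
\end{proof}

Let $\beta$ be $\omega$ or inaccessible. A \emph{$\beta$-block} is a tuple $(c,v,A,h)$, where $v$ is a node with $\alpha_v>\beta$, $c\in\col(\beta^{+3},\alpha_v)$, $A\in F_v$ and $h\in K_v$. We require $\beta,c\in V_{\alpha_u}$ for all $u\in A$, and we tacitly discard any $u$ that violates this. A condition in $\bbR^\beta_w$ is a finite sequence of blocks whose last node is $w$. The first is a $\beta$-block, and a block with node $v\neq w$ is followed by an $\alpha_v$-block. Put $\bbR_w=\bbR_w^\omega$.

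An extension of a condition replaces each block $(c,v,A,h)$ by blocks $(c_k,v_k,A_k,h_k)$, $k\leq m$, such that:
\begin{itemize}
\item $v_m=v$ and $c_0\supseteq c$;
\item $v_k\in A$ and $c_{k+1}\supseteq h(\alpha_{v_k})$ for $k<m$;
\item $A_k\subseteq A$, and $h_k(\alpha_u)\supseteq h(\alpha_u)$ for all $u\in A_k$, for $k\leq m$.
\end{itemize}
The extension is \emph{direct} if no nodes are added. By (N1) and (N4), for $F_v$-almost all $u$ we can \emph{insert} $u$, replacing $(c,v,A,h)$ by the two blocks $(c,u,A\cap V_{\alpha_u},h\rest\alpha_u)$ and $(h(\alpha_u),v,A,h)$.

The \emph{stem} of $r\cat(c,w,A,h)$ is $x=(r,c)\in V_{\alpha_w}$, and we also write this condition as $(x,A,h)$. By (N1) and (N2), finitely many conditions with the same stem have a common direct extension. So $\bbR_w^\beta$ is $\alpha_w^+$-c.c., and it has size at most $\alpha_w^+$. Similarly, the direct order is $\beta^{+3}$-closed. Below a condition containing a node $v\neq w$, the poset $\bbR^\beta_w$ is the product of a cone of $\bbR^\beta_v$ and a cone of $\bbR^{\alpha_v}_w$.

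\begin{lemma}\label{prikry}
For every $p\in\bbR^\beta_w$ and every statement $\psi$ of the forcing language, some direct extension of $p$ decides $\psi$.
\end{lemma}
\begin{proof}
We use induction on $\alpha=\alpha_w$. It suffices to treat conditions with one block. For suppose $p=p_0\cat p_1$, where $p_1$ is the last block and $p_0\in\bbR^\beta_v$. By the one-block case and closure, some direct extension $p_1'$ of $p_1$ decides ``$r\Vdash\psi$'' and ``$r\Vdash\neg\psi$'' for all $r\leq p_0$. Then $r\cat p_1'$ decides $\psi$ for densely many $r\leq p_0$. By induction, some direct extension $p_0'$ of $p_0$ decides whether the generic contains an $r$ with $r\cat p_1'\Vdash\psi$. Then $p_0'\cat p_1'$ decides $\psi$.

So let $p=(c^p,w,A,h)$. If $w$ is trivial, shrink $A$ to $\emptyset$, after which all extensions are direct. Suppose $w$ is nontrivial. Call a stem \emph{positive} if some condition with that stem forces $\psi$, \emph{negative} if some such condition forces $\neg\psi$, and \emph{decisive} in either case. By (N1) and (N2), we may assume that $(x,A,h)$ decides $\psi$ for every decisive stem $x$. For each $\gamma$ there are at most $\gamma^{++}$ conditions $r$ whose last node is at $\gamma$. So by (N3) we may also assume:
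\begin{itemize}
\item[$(*)$] If $v\in A$, $r\in\bbR_v^\beta$, and $(r,c)$ is decisive for some $c\supseteq h(\alpha_v)$, then $(r,h(\alpha_v))$ is decisive.
\end{itemize}
For a stem $x=(r,c)$, let $Y^+(x)$ be the set of $v\in A$ such that for some $A_v$ and $h_v$, the stem $(r\cat(c,v,A_v,h_v),h(\alpha_v))$ is positive. Define $Y^-(x)$ likewise.

\begin{claim}\label{cl}
If $Y^+(x)\in U_i$ for some $i$, then $x$ is positive. The same holds for $Y^-(x)$ and negativity.
\end{claim}
\begin{proof}
By (N1) there are $\bar A$, $\bar h$ and a set $Y\subseteq Y^+(x)$ in $U_i$ such that $A_v=\bar A\cap V_{\alpha_v}$ and $h_v=\bar h\rest\alpha_v$ for all $v\in Y$. If $i>0$, then $\bar h\in K_w$ by (N4). If $i=0$, we may take $\bar A=\emptyset$ and $\bar h=h$. Put
\[A^-=\{u\in\bar A:\bar A\cap V_{\alpha_u}\in F_u\},\qquad A^+=\{u:Y\text{ meets every set in }F_u\}.\]
By (N4), $A^-\in U_k$ for $k<i$ and $A^+\in U_k$ for $k>i$. Choose $A^*\in F_w$ contained in $A\cap(A^-\cup Y\cup A^+)$, and $h^*\in K_w$, such that $h^*(\alpha_u)$ extends both $h(\alpha_u)$ and $\bar h(\alpha_u)$ for all $u\in A^*$.

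Let $q\leq(x,A^*,h^*)$. Among the nodes of $q$ above those of $r$, let $u$ be the first that is not in $A^-$. Either $u\in Y$, or $u\in A^+\cup\{w\}$ and we can insert a member of $Y$ just before $u$. So we may assume that $q$ has a node $v\in Y$ such that all nodes between those of $r$ and $v$ are in $A^-$. Intersect the sets attached to these nodes and to $v$ with $\bar A$. The result is a condition below both $q$ and $r\cat(c,v,A_v,h_v)\cat(h(\alpha_v),w,A,h)$, so it forces $\psi$. Hence $(x,A^*,h^*)\Vdash\psi$.
\end{proof}

By (N1), choose $A'\subseteq A$ in $F_w$ such that whenever $v\in A'\cap Y^\pm(x)$, the set $Y^\pm(x)$ belongs to some $U_i$. Let $q\leq(c^p,w,A',h)$ decide $\psi$ and have as few blocks as possible. Suppose $q$ has more than one block, and write the part before its last block as $r\cat(c,v,B,g)$. Put $x=(r,c)$. By $(*)$, $v\in Y^+(x)\cup Y^-(x)$, so $x$ is decisive by Claim~\ref{cl}. Then $(x,A',h)$ contradicts the minimality of $q$.
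\end{proof}

Let $w$ be as in Lemma~\ref{repeat}, and let $G\subseteq\bbR_w$ be generic. Let $C$ be the set of $\alpha_v$ for nodes $v\neq w$ occurring in $G$, and let $G_v$ be the induced generic for $\bbR_v$. By density, $C$ is club in $\delta$, and $\alpha_v$ is a limit point of $C$ exactly when $v$ is nontrivial. Cardinal successors $\beta^{+n}$ below are computed in $V$.

By Lemma~\ref{prikry} and closure, $\bbR_w^{\alpha_v}$ adds no subsets of $\alpha_v^{++}$. So all subsets of $\alpha_v^{++}$ in $V[G]$ lie in $V[G_v]$. If $\beta<\beta'$ are consecutive in $C\cup\{\omega\}$, with nodes $v$ and $v'$, then
\begin{equation}\label{factor}
V[G_{v'}]=V[c][G_v],\quad\text{where $c$ is $\col(\beta^{+3},\beta')$-generic over $V$.}
\end{equation}
Here $G_v$ is omitted if $\beta=\omega$. Since $\bbR_v$ is $\beta^+$-c.c.\ in $V[c]$, the uncountable cardinals of $V[G]$ below $\delta$ are the limit points of $C$ and the cardinals $\beta^+,\beta^{++},\beta^{+3}$ for $\beta\in C\cup\{\omega\}$. Counting names shows that $\GCH$ holds below $\delta$.

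\begin{lemma}\label{inacc}
$\delta$ is inaccessible in $V[G]$.
\end{lemma}
\begin{proof}
Suppose $p$ forces that $\dot f$ maps some $\gamma<\delta$ cofinally into $\delta$. For $\xi<\gamma$, choose a maximal antichain $E_\xi$ below $p$ deciding $\dot f(\xi)$. The set $E=\{p\}\cup\bigcup_\xi E_\xi$ has size at most $\delta$. By (N1) and (N2), there are $A\in F_w$ and $h\in K_w$ such that for each $(x,A',h')\in E$, all $v\in A$ with $\alpha_v$ large enough satisfy $v\in A'$ and $h(\alpha_v)\supseteq h'(\alpha_v)$.

In $M$, let $b$ be the $\delta$-block $(j(h)(\delta),j(w),j(A),j(h))$. Since $w\in j(A)$, we have $r\cat b\leq j(r)$ for every $r\in E$. By the factorization at $w$, the condition $p\cat b$ forces that for each $\xi<\gamma$ the generic contains $j(r)$ for some $r\in E_\xi$. So it forces the range of $j(\dot f)$ to be contained in $\delta<j(\delta)$. This contradicts $p\cat b\leq j(p)$.
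\end{proof}

\subsection{The ideals}

The two-cardinal ideals of the Main Theorem are used in the next lemma.

\begin{lemma}\label{collapse}
Assume $\GCH$ and $\D(\mu,\nu)$, where $\kappa=\mu^+<\nu$. Then $\col(\kappa,\nu)$ forces $\D(\mu,\kappa)$.
\end{lemma}
\begin{proof}
The quotient of the given ideal is equivalent to $\col(\kappa,\nu)\times\col(\mu,\kappa)$. Let $c\times g$ be generic, and let $k:V\to N$ be the generic ultrapower. In $V[c][g]$, the model $N$ is closed under $\nu$-sequences, $k(\kappa)=(\nu^+)^V$, and $|k(\nu^+)|=(\nu^+)^V$ by counting functions. So we can build an $N$-generic filter for $k(\col(\kappa,\nu))$ below the condition $\bigcup_{\xi<\kappa}k(c\rest\xi)$, and lift $k$ to $V[c]$.

Let $F$ be the ultrafilter derived from $k[\nu]$. For $p\in\col(\mu,\kappa)$, let $A_p\in V$ be a set corresponding to $(1,p)$ in the original quotient. Then $A_p\in F$ if and only if $p\subseteq g$. Apply Lemma~\ref{ideal} in $V[c]$, and transfer the ideal along a bijection between $\nu$ and $\kappa$.
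\end{proof}

For Prikry forcing, preservation of centered ideals is proved in \cite{Tsu}.

\begin{lemma}\label{centered}
Suppose $v$ is a nontrivial node at $\beta$, $\kappa=\beta^+=2^\beta$, and $\D(\beta,\kappa)$ holds. Then $\bbR_v$ forces that there is a normal $\kappa$-centered ideal on $\kappa$.
\end{lemma}
\begin{proof}
Write the conditions of $\bbR=\bbR_v$ as pairs $(x,z)$, where $x$ is a stem and $z\subseteq V_\beta$ is the disjoint union of $A$ and the graph of $h$. A $\col(\beta,\kappa)$-generic $g$ yields $k:V\to N$ with critical point $\kappa$, where $N$ is closed under $\beta$-sequences. The map $k$ fixes the conditions and the antichains of $\bbR$. So $r\mapsto(1,r)$ is a complete embedding of $\bbR$ into $\bbS=\col(\beta,\kappa)*k(\bbR)$. If $H\subseteq\bbR$ is generic, then forcing with $\bbS/H$ lifts $k$ to $V[H]$. The kernel of the homomorphism $X\mapsto\|\kappa\in k(X)\|$ is a normal ideal. It therefore suffices to show that $\B(\bbS/H)$ is $\kappa$-centered.

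Conditions of the form $(p,x,\dot z)$, with the stem decided, are dense in $\bbS$. Say that $b:\beta\to\kappa$ \emph{interprets $\dot z$ as $z$} if for each $\gamma<\beta$, some initial segment of $b$ forces $\dot z\cap V_\gamma=z\cap V_\gamma$. For each of the $\kappa$ functions $b\in V$, let $S_b$ be the set of $(p,x,\dot z)$ such that $p\subseteq b$ and $b$ interprets $\dot z$ as some $z$ with $(x,z)\in H$.

We first show that every $s\in\bbS/H$ has an extension in some $S_b$. Suppose $r\in\bbR$ is compatible with $s$, and let $(p,x,\dot z)$ extend both. Take a generic $g\supseteq p$. In $N$, the function $g$ extends $k(p)$ and interprets $k(\dot z)$ as $\dot z^g$, and $(x,\dot z^g)$ is a condition below $k(r)$. By elementarity, some $b\supseteq p$ in $V$ interprets $\dot z$ as a $z$ with $(x,z)\leq r$ in $\bbR$. Then $(x,z)$ forces $(p,x,\dot z)\in S_b$, and the assertion follows by density.

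Next let $(p_l,x_l,\dot z_l)\in S_b$ for $l<n$, with interpretations $z_l$, and let $r\in H$. Choose $(x,z)\in H$ below $r$ and all $(x_l,z_l)$. The statement that $(x_l,z_l)$ has an extension with stem $x$ depends only on $z_l\cap V_\gamma$, where $\gamma<\beta$ is a limit ordinal with $x\in V_\gamma$. So some $b\rest\xi$ extends every $p_l$ and forces that every $(x_l,\dot z_l)$ has an extension with stem $x$. It follows that $r$ and the $(p_l,x_l,\dot z_l)$ have a common extension in $\bbS$. As $r\in H$ was arbitrary, the $(p_l,x_l,\dot z_l)$ have nonzero meet in $\B(\bbS/H)$. Thus the upward closures of the $S_b$ witness centeredness.
\end{proof}

\begin{theorem}\label{second}
Let $\delta_0\leq\delta$ be the least inaccessible of $V[G]$. Then $V[G]_{\delta_0}$ is a model of $\ZFC+\GCH$ in which every uncountable regular $\kappa$ carries a normal $\kappa$-centered ideal. This ideal is $\kappa$-dense unless $\kappa$ is the successor of a singular cardinal.
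\end{theorem}
\begin{proof}
By $\GCH$ and the choice of $\delta_0$, any uncountable regular $\kappa<\delta_0$ is $\beta^{+n}$ for some $\beta\in C\cup\{\omega\}$ and $1\leq n\leq3$. It suffices to find the ideal in the model $V[c][G_v]$ of (\ref{factor}), which contains all subsets of $\kappa$ from $V[G]$. The model $V[c]$ satisfies $\D(\beta^{+(n-1)},\kappa)$. For $n\leq2$ this is because $c$ adds no subsets of $\kappa$, and for $n=3$ it is Lemma~\ref{collapse}.

If $n=1$ and $\beta$ is a limit point of $C$, then $\beta$ is singular in $V[G]$, and we apply Lemma~\ref{centered} in $V[c]$. In all other cases $G_v$ is generic for a poset of size less than $\kappa$. The ideal from $V[c]$ then generates a normal ideal. Each subset of $\kappa$ in $V[c][G_v]$ is a union of fewer than $\kappa$ sets from $V[c]$, so each positive set contains a positive set from $V[c]$. Hence the generated ideal is $\kappa$-dense, and in particular $\kappa$-centered.
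\end{proof}

\section{Applications}\label{sec:app}

\subsection{The pattern of dense ideals}\label{sec:opt}

The following limitation is known; see \cite{E16,E20a}, and \cite{Sak} for the collapsing argument. We recall the proof.

\begin{prop}\label{limit}
If $\mu$ is singular and $\nu>\mu$ is regular, then there is no normal $\nu$-dense ideal on $\p_{\mu^+}(\nu)$.
\end{prop}
\begin{proof}
Otherwise, the closure of the generic ultrapower shows that some poset of size $\nu$ preserves $\mu$ and forces $|\nu|=\mu$. Work below a condition forcing that $\dot f$ maps some $\rho<\mu$ cofinally into $\nu$. Below each $p$, there are $\nu$ ordinals that can be forced into the range of $\dot f$. So we can choose distinct ordinals $\beta(p,\gamma)$, for conditions $p$ and $\gamma<\nu$, such that some extension of $p$ forces $\beta(p,\gamma)$ into the range of $\dot f$. By density, $\beta(p,\gamma)\mapsto\gamma$ maps a subset of this range onto $\nu$. Thus $|\nu|\leq\rho$ in the extension, a contradiction.
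\end{proof}

For the Main Corollary, cut the model of Theorem~\ref{main} at its least inaccessible. By $\GCH$, every uncountable regular cardinal is then a successor. The Main Theorem and Proposition~\ref{limit} cover the two cases.

\subsection{Reflection}\label{sec:refl}

\begin{prop}
In the model of the Main Theorem, every stationary $S\subseteq\nu\cap\cof(\omega)$ reflects, for every regular $\nu\geq\omega_2$. Hence $\square_\rho$ fails for all uncountable $\rho$.
\end{prop}
\begin{proof}
This is the usual argument. Let $k:V\to N$ be a generic ultrapower given by $\D(\omega_1,\nu)$. The forcing is countably closed, so $S$ remains stationary. Since $k$ is continuous at points of countable cofinality, $k(S)$ reflects at $\sup k[\nu]<k(\nu)$.
\end{proof}

In contrast, the statement that $\D(\mu,\mu^+)$ holds for all regular $\mu$ is consistent with $\square_{\aleph_\omega}$. In the iteration of Theorem~\ref{main}, add a $\square_{\aleph_\omega}$-sequence by initial segments just before stage $\omega$. This forcing is $(\aleph_\omega+1)$-strategically closed and has size less than $\mu_{\omega+1}$, and the later stages preserve $\aleph_{\omega+1}$. Each $\D(\mu_\alpha,\mu_{\alpha+1})$ still follows from Theorem~\ref{one}, applied to stages $\alpha$ and $\alpha+1$ with trivial $\bbR$.

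\section{Open questions}\label{sec:q}

\begin{question}
Is the conclusion of the Main Theorem consistent with an $\aleph_{\omega+2}$-saturated normal ideal on $\aleph_{\omega+1}$?
\end{question}

Eskew and Hayut \cite[Question 2(2)]{EH} ask this with only $\D(\omega_n,\omega_{n+1})$, $n<\omega$, assumed. Theorem~\ref{second} answers the variant in which the ideals on the $\omega_n$ are required to be dense, but not the question as they state it.

\begin{question}
Can $\D(\mu,\nu)$ hold for a singular $\nu$ with $\cf(\nu)\geq\mu$?
\end{question}

\begin{question}
Can the methods of \cite{MS} give $\D(\mu,\nu)$ for uncountable $\mu$, and so weaken the hypothesis of the Main Theorem?
\end{question}

\end{document}
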